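\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\title[Centered reduction without weights]{All symplectic toric orbifolds arise from ordinary projective spaces by centered reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

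\begin{document}

\begin{abstract}
Marinkovi\'c and Pabiniak obtained each compact symplectic toric orbifold by reducing a product of weighted projective spaces through its central fiber. We remove the weights. Ordinary projective spaces suffice if the torus is allowed to act on an open dense subset, and they do not suffice for the standard action. For rational symplectic classes we remove the product as well: the orbifold is a reduction of a single $\CP^N$ in which its central fiber lifts to a non-displaceable torus. For an arbitrary class, every balanced fiber lifts to a non-displaceable torus in a monotone Cartesian power of $\CP^N$, and also to a non-displaceable fiber of a single weighted projective space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A compact connected {\bf symplectic toric orbifold} $\M$ of dimension $2n$ is determined by the image of its moment map $\mu$, together with a positive integer label on each facet (Delzant \cite{De}, Lerman and Tolman \cite{LT}). We write this {\bf labeled polytope} as
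$$\Delta=\{x\in\R^n\mid \ell_i(x)\geq 0,\ i=1,\ldots,d\},\qquad \ell_i(x)=\langle x,v_i\rangle+\lambda_i,$$
where $v_i\in\Z^n$ is the primitive inward normal of the $i$-th facet multiplied by its label. Our circle is $\R/\Z$, so the rotation of $\C$ has moment map $\pi|z|^2$. For an interior point $u$ the fiber $L_u=\mu^{-1}(u)$ is a Lagrangian torus, and we call the numbers $\ell_i(u)$ the {\bf levels} of $u$. Moving the facets inward at equal speed singles out a {\bf central point} $u_0$ (see Section \ref{sec:balanced}), and $L_{u_0}$ is the {\bf central fiber}. The orbifold is {\bf monotone} if $u_0$ has only one level.

A set is {\bf non-displaceable} if it meets its image under every Hamiltonian diffeomorphism. Abreu and Macarini \cite{AM} observed that this property descends under symplectic reduction, and they obtained monotone toric manifolds by reducing a weighted projective space through its central fiber. Marinkovi\'c and Pabiniak \cite[Theorem 1.4]{MP} extended this to all $\M$. They reduce a product of weighted projective spaces, with one factor for each level of $u_0$, through the product of the central fibers.

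The space being reduced in that theorem is in general singular, it may have many factors, and the construction reaches only the central fiber. The singularities matter in applications. For instance, Borman \cite{Bo} had to work around weighted projective spaces when applying his reduction theorem for quasimorphisms. In this paper we address all three points. In Borman's theorem the torus only has to act on the level set, and we allow a little of the same freedom.

\begin{definition}\label{def:reduction}
A {\bf toric chart} in a compact symplectic manifold (or orbifold) $Y$ is an open dense subset $U$ with an effective Hamiltonian action of a torus of half the dimension. We say that $\M$ is a {\bf reduction} of $Y$ if there are a toric chart $U$, a closed subgroup $K$ of its torus, and a compact regular level set $Z\subset U$ of the moment map of $K$, such that $Z/K$ with the residual action is isomorphic to $\M$. The preimage of $L_u$ in $Z$ is a Lagrangian torus in $Y$, called the {\bf lift} of $L_u$.

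A reduction of a product of (weighted) projective spaces is {\bf standard} if $U=Y$ with the usual action. A reduction of a product of ordinary projective spaces is {\bf centered} if the lift of the central fiber is a product of monotone tori, one in each factor.
\end{definition}

The only monotone fiber of the usual action on $\CP^N$ is its central fiber, the Clifford torus. So a standard centered reduction is centered in the sense of \cite{MP}. Projective spaces always carry multiples of the Fubini--Study form. Our first result removes the weights.

\begin{theorem}\label{thm:centered}
Each compact symplectic toric orbifold can be obtained by a centered reduction from a product $\CP^{N_1}\times\cdots\times\CP^{N_r}$ of ordinary projective spaces, where $r$ is the number of distinct levels of its central point. The lift of the central fiber is non-displaceable.
\end{theorem}

The use of toric charts cannot be avoided, and the number of factors cannot be lowered in general.

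\begin{prop}\label{prop:sharp}
(i) If a monotone toric manifold is a standard reduction of a product of ordinary projective spaces through the product of the Clifford tori, then $\sum_i v_i=0$. This fails for the monotone one-point blow-up of $\CP^2$.

(ii) If a product of $r$ two-spheres with rationally independent areas is a centered reduction of a product of projective spaces, then the latter has at least $r$ factors.
\end{prop}

What makes a reduction useful is that the lift is non-displaceable. If we ask only for this, then we need fewer factors and we reach many more fibers.

\begin{definition}\label{def:balanced}
A {\bf presentation} of $\Delta$ is a finite list of affine functions $\ell_i=\langle\,\cdot\,,v_i\rangle+\lambda_i$, $v_i\in\Z^n$, which contains the function of each labeled facet exactly once, and whose other members, the {\bf ghosts}, are strictly positive on $\Delta$. Levels are defined as before, using the whole list. An interior point $u$ is {\bf balanced} for the presentation if for each level $\lambda$ of $u$ there is an integer relation $\sum_i a_iv_i=0$ with
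$$a_i\neq0\ \text{ if }\ \ell_i(u)=\lambda,\qquad a_i=0\ \text{ if }\ \ell_i(u)>\lambda.$$
\end{definition}

The central point is balanced for the presentation without ghosts (Lemma \ref{lem:central}). The balanced points are the points detected by the bulk-deformed potential of the presentation (Remark \ref{rem:potential}). Their fibers are known to be non-displaceable, by the work of Fukaya, Oh, Ohta and Ono \cite{FOOO2}, Woodward \cite{Wo}, and Wilson and Woodward \cite{WW}. Individual non-central examples were obtained by reduction in \cite{AM}. Our second result obtains all of them from projective space.

\begin{theorem}\label{thm:power}
Let $u$ be balanced for some presentation, and suppose that for some real $c>0$ its levels fall into $r$ classes modulo $c\,\Q$. Then $\M$ is a reduction of a Cartesian power $(\CP^N)^r$, with the same form on every factor, in which the lift of $L_u$ is non-displaceable.
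\end{theorem}

\begin{cor}\label{cor:single}
If $\Delta$ has rational vertices, then $\M$ is a reduction of a single $\CP^N$ in which the lift of the central fiber is non-displaceable. The same holds for the fiber over any point which is balanced with rational levels.
\end{cor}

Up to translation, the hypothesis says that the symplectic class is rational. If weights are allowed, then one factor is enough for every class, and the reduction can be taken to be standard.

\begin{theorem}\label{thm:weighted}
Fix a presentation of $\Delta$ with $d$ members. Then $\M$ is a standard reduction of a single weighted projective space $\CP(m_1,\ldots,m_d)$ in which the lift of $L_u$ is non-displaceable for every point $u$ that is balanced for this presentation.
\end{theorem}

By comparison, \cite[Proposition 4.3]{MP} presents $\M$ as a reduction of one weighted projective space, but shows that the level set passes through the central fiber only for monotone $\M$.

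So for an arbitrary symplectic class we can dispense with either the weights or the product, and for a rational class with both. We do not know whether Corollary \ref{cor:single} holds for all irrational classes. Remark \ref{rem:limit} shows that our construction cannot give this.

The idea of the proofs is to trade a coordinate of weight $a+b$ for the determinant of a $2\times2$ matrix whose entries have weights $a$ and $b$. Repeating this until all weights equal one, we get a degeneration of a linear space to a product of lines and quadric cones. Transporting torus fibers out of a toric degeneration, and counting their holomorphic discs, is the method of Nishinou, Nohara and Ueda \cite{NNU}; see also Harada and Kaveh \cite{HK}. The resulting tori are relatives of the twist tori of Chekanov and Schlenk \cite{CS} and of the mutated tori of Pascaleff and Tonkonog \cite{PT}. To produce several levels from one factor we use a $p$-adic valuation on the coefficients of Floer cohomology. Such valuations are used in Hamiltonian Floer theory in \cite{Ar}, to prove the non-displaceability of a family of tori in $\CP^2$.

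\medskip
{\bf Organization.} Section \ref{sec:balanced} treats balanced points. In Section \ref{sec:degeneration} we build the degeneration and count discs, and in Section \ref{sec:floer} we prove a criterion for non-displaceability. Theorems \ref{thm:centered} and \ref{thm:power} are proved in Section \ref{sec:proofs}. Section \ref{sec:standard} contains the proofs of Theorem \ref{thm:weighted} and Proposition \ref{prop:sharp}.

\section{Central and balanced points}\label{sec:balanced}

We recall the shrinking procedure of \cite[Section 2]{MP}, which uses only the facets. Put $\Delta_0=\Delta$ and let $S_0$ be the set of facets. As long as $\Delta_{j-1}$ is not a point, let
$$t_j=\max_{\Delta_{j-1}}\ \min_{i\in S_{j-1}}\ell_i,$$
let $\Delta_j\subset\Delta_{j-1}$ be the set where the maximum is attained, and let $S_j$ consist of those $i\in S_{j-1}$ for which $\ell_i$ is not identically $t_j$ on $\Delta_j$. Then $0<t_1<t_2<\cdots$, and the last $\Delta_j$ is the central point $u_0$. Each step is a linear program, so $u_0$ is rational if $\Delta$ has rational vertices.

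The next lemma is the part of \cite[Sections 3 and 4]{MP} that we need.

\begin{lem}\label{lem:central}
Let $\lambda$ be a level of $u_0$ and $I_\lambda=\{i\mid\ell_i(u_0)\leq\lambda\}$. There are positive integers $a_i$ with $\sum_{i\in I_\lambda}a_iv_i=0$. In particular $u_0$ is balanced.
\end{lem}

\begin{proof}
By Stiemke's lemma it suffices to show that if $\langle\xi,v_i\rangle\geq0$ for all $i\in I_\lambda$, then all these numbers vanish. For small $\varepsilon>0$ the point $u'=u_0+\varepsilon\xi$ satisfies $\ell_i(u')\geq\min(\ell_i(u_0),\lambda)$ for all $i$. By induction, $u'\in\Delta_j$ whenever $t_j\leq\lambda$. Take the last such $j$. If $\Delta_j$ is a point, then $\xi=0$. Otherwise $\ell_i(u_0)\geq t_{j+1}>\lambda$ for $i\in S_j$. Hence each $\ell_i$ with $i\in I_\lambda$ is constant on $\Delta_j$, and $\langle\xi,v_i\rangle=0$.
\end{proof}

\begin{remark}\label{rem:potential}
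A bulk-deformed potential of a presentation has a critical point over $u$ exactly when $\sum_i y_iv_i=0$ for some elements $y_i$ of the complex Novikov field with valuations $\ell_i(u)$; see \cite[Section 1]{WW}. This is equivalent to $u$ being balanced. Given the relations $a^\lambda$, take $y_i=\sum_\lambda a_i^\lambda q^\lambda$. Conversely, the coefficients of $q^\lambda$ in the $y_i$ form a complex relation with the required support, and a nearby relation with coefficients in $\Q(\sqrt{-1})$ yields an integer one. (In \cite{WW} ghosts may also touch the singular locus; we exclude this.) We do not use this remark below.
\end{remark}

Given a presentation with $d$ members, let $K_\Delta$ be the kernel of the homomorphism $(S^1)^d\to(S^1)^n$ defined by $v_1,\ldots,v_d$, and put
$$Z_\Delta=\{z\in\C^d\mid \text{there is }x\in\Delta\text{ with }\pi|z_i|^2=\ell_i(x)\text{ for all }i\}.$$
This is a compact level set of the moment map of $K_\Delta$. Ghost coordinates do not vanish on it, so ghosts do not change the isotropy groups. Therefore the level is regular and $Z_\Delta/K_\Delta\cong\M$ by \cite{LT}.

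\begin{lem}[Abreu--Macarini \cite{AM}]\label{lem:lift}
If the lift of $L_u$ in some reduction is non-displaceable, then $L_u$ is non-displaceable.
\end{lem}

\begin{proof}
Pull a displacing Hamiltonian back to $Z$, and extend it to a $K$-invariant function with compact support in $U$. Its flow preserves $Z$ and covers the given flow, so it displaces the lift.
\end{proof}

\section{Degenerating a product of projective spaces}\label{sec:degeneration}

Let $\Lambda$ be a field which is complete for a valuation $\val\colon\Lambda\to\R\cup\{\infty\}$, and let $\theta_1,\ldots,\theta_r\in\Lambda$. A {\bf weight} is a non-zero vector $e\in\Z_{\geq0}^r$. We denote the standard basis by $\be_1,\ldots,\be_r$, and put
$$|e|=\sum_k e_k,\qquad [e]=\sum_k e_k\theta_k\in\Lambda,\qquad \nu(e)=\val[e].$$

\begin{definition}\label{def:admissible}
The pair $(\Lambda,\theta)$ is {\bf admissible} if $0<\nu(e)<\infty$ for all weights $e$, and every weight with $|e|\geq2$ is a sum $e=a+b$ of weights with $2\nu(a)>\nu(e)$ and $2\nu(b)>\nu(e)$.
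\end{definition}

Theorems \ref{thm:centered} and \ref{thm:power} both follow from the next statement.

\begin{prop}\label{prop:main}
Fix a presentation of $\Delta$, an interior point $u$, an admissible pair, and weights $m_i=(m_{i1},\ldots,m_{ir})$ such that
\begin{equation}\label{eq:weights}
\sum_i m_{ik}v_i=0\quad\text{for all }k,\qquad \nu(m_i)=\ell_i(u)\quad\text{for all }i.
\end{equation}
Then for all sufficiently large $N_1,\ldots,N_r$, the orbifold $\M$ is a reduction of $\prod_k\CP^{N_k}$ in which the lift of $L_u$ is non-displaceable. A line in the $k$-th factor has area $(N_k+1)\nu(\be_k)$.
\end{prop}

We keep these data for the rest of the section. The proof is completed in Section \ref{sec:proofs}. First, for each $k$ we add to the presentation at least three constant ghosts $\ell\equiv\nu(\be_k)$ with weight $\be_k$. We call them {\bf spare}. This preserves \eqref{eq:weights}, and $d$ now includes the spare ghosts.

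\subsection{The family}
We build a finite forest $F$ in which each vertex $\sigma$ has a weight $e_\sigma$. The roots are $1,\ldots,d$, with weights $m_1,\ldots,m_d$. A vertex with $|e_\sigma|=1$ is a leaf. Any other vertex is called inner. For an inner vertex we choose a splitting $e_\sigma=a+b$ as in Definition \ref{def:admissible}, and we attach four children $\sigma1,\sigma2,\sigma3,\sigma4$ of weights $a,b,a,b$.

Let $N_k+1$ be the number of leaves of weight $\be_k$, and $N=\sum_kN_k$. Each further spare root raises one $N_k$ by one, so all large values of the $N_k$ occur. For real $t$ define
$$V_t=\{z\in\C^F\mid z_{\sigma1}z_{\sigma2}-z_{\sigma3}z_{\sigma4}=t\,z_\sigma\ \text{ for all inner }\sigma\}.$$
We restrict to $V_t$ the standard form $\omega_0$ of $\C^F$ and its standard radial primitive $\alpha$. The torus $G=(S^1)^r$ acts on $z_\sigma$ with weight $e_\sigma$. It preserves $V_t$ and has the proper moment map
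$$h=\sum_{\sigma\in F}\pi|z_\sigma|^2e_\sigma .$$

\begin{lem}\label{lem:quotient}
Let $t>0$ and $c\in\R^r_{>0}$. Then $G$ acts freely on $V_t\cap h^{-1}(c)$. The K\"ahler quotient $Y_t(c)$ is biholomorphic to $\prod_k\CP^{N_k}$, and a line in the $k$-th factor has area $c_k$.
\end{lem}

\begin{proof}
The leaf coordinates identify $V_t$ with $\prod_k\C^{N_k+1}$, and $z_\sigma$ becomes a polynomial of multidegree $e_\sigma$. If all leaves of weight $\be_k$ vanish at a point, then $h_k=0$ there. So the level set lies in $\prod_k(\C^{N_k+1}\setminus0)$, where the action is free. For $z$ in this open set the function
$$\xi\mapsto\sum_\sigma\pi|z_\sigma|^2\exp\langle e_\sigma,\xi\rangle-\langle c,\xi\rangle$$
on $\R^r$ is strictly convex and tends to $+\infty$ at infinity. It has exactly one critical point. This says that the $(\C^*)^r$-orbit of $z$ meets $h^{-1}(c)$ in exactly one $G$-orbit, which gives the biholomorphism. A line in the $k$-th factor lifts to a disc in the level set bounded by an orbit of the $k$-th circle. The integral of $\alpha$ over this orbit is $c_k$.
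\end{proof}

By Moser's theorem, $Y_t(c)$ is symplectomorphic to the product of Fubini--Study forms with these areas.

\subsection{The toric chart}
At $t=0$ the equations involve disjoint sets of variables, so
$$V_0=\C^d\times\prod_{\sigma\text{ inner}}X,\qquad X=\{z_1z_2=z_3z_4\}\subset\C^4 .$$
Let $T_X=X\cap(S^1)^4$. The smooth locus $V_0^*=\C^d\times\prod(X\setminus0)$ is a toric manifold for the torus $\T=(S^1)^d\times\prod T_X$, which contains $G$.

\begin{lem}\label{lem:transport}
There is a smooth family of $G$-equivariant symplectic open embeddings $\psi_t\colon V_0^*\to V_t$, $t\geq0$, with $\psi_0=\mathrm{id}$ and $h\circ\psi_t=h$. For $t>0$ and $c\in\R^r_{>0}$, the set
$$U_t(c)=\psi_t\big(V_0^*\cap h^{-1}(c)\big)/G,$$
with the action of $\T/G$, is a toric chart in $Y_t(c)$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the set of pairs $(z,t)$ with $z\in V_t$, with the singular points of $V_0$ removed. On $\mathcal V$ the differentials in $z$ of the defining equations are independent. So $t\colon\mathcal V\to\R$ is a submersion with symplectic fibers. The pull-back of $\omega_0$ to $\mathcal V$ therefore has a one-dimensional kernel, spanned by a vector field $\Xi$ with $dt(\Xi)=1$. This field is $G$-invariant. Its flow preserves $\omega_0$, and it preserves $h$ because $dh_k$ is the contraction of $\omega_0$ with a vector field tangent to $\mathcal V$. A trajectory starting in $V_0^*$ exists for a short time, and then for all positive times because $h$ is proper. This defines $\psi_t$.

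It remains to prove density, which we do by comparing volumes. By Lemma \ref{lem:quotient}, $\vol Y_t(c)=\prod_k c_k^{N_k}/N_k!$, so
$$\int_{\R^r_{>0}}e^{-|c|}\vol Y_t(c)\,dc=1,\qquad\text{where }|c|=\textstyle\sum_kc_k .$$
The same integral for $U_t(c)$ equals the integral of $e^{-|h|}$ over $V_0^*$, which we compute on the moment cone. A root $i$ contributes the factor $1/|m_i|$. The moment cone of $X$ is generated by the four weights $\chi_j$ of $T_X$, which satisfy $\chi_1+\chi_2=\chi_3+\chi_4$. It is the union of the unimodular cones spanned by $\chi_1,\chi_2,\chi_3$ and by $\chi_1,\chi_2,\chi_4$. So an inner vertex with $e_\sigma=a+b$ contributes
$$\frac1{|a|^2|b|}+\frac1{|a||b|^2}=\frac{|e_\sigma|}{|e_{\sigma1}||e_{\sigma2}||e_{\sigma3}||e_{\sigma4}|}.$$
The product of all these factors telescopes to $1$. Now $\vol U_t(c)$ is the volume of a slice of a polyhedral cone, so it is continuous in $c\in\R^r_{>0}$. It is at most $\vol Y_t(c)$, and the two integrals agree. Hence the two volumes agree for every $c$, and $U_t(c)$ is dense.
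\end{proof}

\subsection{The level set}
The fundamental group of $\T$ is
$$\Gamma=\{\gamma\in\Z^F\mid \gamma_{\sigma1}+\gamma_{\sigma2}=\gamma_{\sigma3}+\gamma_{\sigma4}\ \text{ for all inner }\sigma\}.$$
The $k$-th circle of $G$ has the class $\kappa_k=(e_{\sigma,k})_{\sigma\in F}$. Let $\one_\sigma$ be the basis vectors of $\Z^F$. The {\bf basic classes} are
$$\beta_i=\one_i\quad(i\text{ a root}),\qquad \beta^\sigma_{jl}=\one_{\sigma j}+\one_{\sigma l}\quad(\sigma\text{ inner},\ j\in\{1,2\},\ l\in\{3,4\}).$$
They generate $\Gamma$, and every element of $\Gamma$ with non-negative entries is a sum of basic classes. Define a homomorphism $\rho\colon\Gamma\to\Lambda^*$ by
$$\rho(\gamma)=\prod_{\sigma\in F}[e_\sigma]^{\gamma_\sigma}\prod_{\sigma\text{ inner}}[e_\sigma]^{-\gamma_{\sigma1}-\gamma_{\sigma2}} .$$
Then
\begin{equation}\label{eq:rho}
\rho(\beta_i)=[m_i],\qquad \rho(\beta^\sigma_{jl})=\frac{[e_{\sigma j}][e_{\sigma l}]}{[e_\sigma]},\qquad \rho(\kappa_k)=\theta_k^{N_k+1}.
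\end{equation}
By admissibility, $\val\rho(\beta)>0$ for every basic class $\beta$.

\begin{lem}\label{lem:critical}
In $\Gamma\otimes\Lambda$ we have $\sum_{\beta\text{ basic}}\rho(\beta)\,\beta=\sum_k\theta_k\,\kappa_k$.
\end{lem}

\begin{proof}
The entry of the right side at a vertex is $[e]$, where $e$ is the weight of that vertex. At a root $i$ the left side has the entry $[m_i]$. At a child of weight $e$ of a vertex with $e_\sigma=a+b$, it has the entry $[e]([a]+[b])/[e_\sigma]=[e]$.
\end{proof}

\begin{lem}\label{lem:orbit}
The set $O\subset V_0^*$ on which $\sum_\sigma\pi|z_\sigma|^2\gamma_\sigma=\val\rho(\gamma)$ for all $\gamma\in\Gamma$ is a single $\T$-orbit, and no coordinate vanishes on it.
\end{lem}

\begin{proof}
At a root the condition is $\pi|z_i|^2=\nu(m_i)>0$. In a factor $X$ put $p_j=\pi|z_j|^2$. We must solve $p_j+p_l=A_{jl}$ and $p_1p_2=p_3p_4$, where the $A_{jl}$ are positive and $A_{13}+A_{24}=A_{14}+A_{23}$. The solutions of the linear equations form a line in the direction $(1,1,-1,-1)$. On this line $\min(p_1,p_2)+\min(p_3,p_4)$ is a positive constant. So the non-negative solutions form a segment, along which $p_1p_2-p_3p_4$ increases strictly from a negative to a positive value. Its unique zero is an interior point of the segment.
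\end{proof}

By \eqref{eq:rho}, the value of $h$ on $O$ is the vector $c$ with $c_k=(N_k+1)\nu(\be_k)$. From now on we use this $c$. We write $Y_t=Y_t(c)$ and $T_t=\psi_t(O)/G\subset Y_t$.

\begin{lem}\label{lem:reduction}
For $t>0$, the orbifold $\M$ is a reduction of $Y_t$ in which the lift of $L_u$ is $T_t$.
\end{lem}

\begin{proof}
Let $O_\sigma\subset X$ be the factor of $O$ belonging to an inner vertex $\sigma$. Put
$$\widetilde K=K_\Delta\times\prod_\sigma T_X,\qquad \widetilde Z=Z_\Delta\times\prod_\sigma O_\sigma .$$
Then $\widetilde Z$ is a compact regular level set of $\widetilde K$ in $V_0^*$, and $\widetilde Z/\widetilde K=Z_\Delta/K_\Delta=\M$. The first condition in \eqref{eq:weights} says that $G\subset\widetilde K$. The second says that $O$ is the preimage of $L_u$ in $\widetilde Z$. In particular $h=c$ on $\widetilde Z$. Reducing in stages, we may take $U=U_t(c)$, $K=\widetilde K/G$ and $Z=\psi_t(\widetilde Z)/G$.
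\end{proof}

\subsection{Holomorphic discs}
Let $t>0$ be small. Then no coordinate vanishes on $\psi_t(O)$, so the divisors $D_\sigma=\{z_\sigma=0\}\subset Y_t$ miss $T_t$. The level set $V_t\cap h^{-1}(c)$ is diffeomorphic to $\prod_kS^{2N_k+1}$, which is $2$-connected. Lifting discs to it gives
$$H_2(Y_t,T_t)=\pi_2(Y_t,T_t)=\pi_1(\psi_t(O))=\Gamma .$$
The first equality holds because $Y_t$ is simply connected and $T_t$ misses a hyperplane of each factor. The boundary map is the projection $\partial\colon\Gamma\to\Gamma/\langle\kappa_1,\ldots,\kappa_r\rangle=H_1(T_t)$. The intersection number of $\gamma$ with $D_\sigma$ is the winding number of $z_\sigma$, and the area of $\gamma$ is a period of $\alpha$. Both are preserved by $\psi_t$, so
\begin{equation}\label{eq:area}
\gamma\cdot D_\sigma=\gamma_\sigma,\qquad \omega(\gamma)=\val\rho(\gamma).
\end{equation}
We give $T_t\cong\T/G$ the spin structure defined by a translation invariant framing.

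\begin{lem}\label{lem:discs}
For small $t>0$, each basic class $\beta$ has Maslov index $2$ and its holomorphic discs are regular. The evaluation map from the space of these discs with one boundary marked point to $T_t$ is a diffeomorphism, and its degree does not depend on $\beta$.
\end{lem}

\begin{proof}
Fix $\beta$. For each $k$ choose a spare root $i_k$ of weight $\be_k$ with $\beta\cdot D_{i_k}=0$. For each inner $\sigma$ choose one of the children $\sigma3,\sigma4$ whose divisor has intersection number zero with $\beta$. Holomorphic discs in the class $\beta$ avoid all the chosen divisors.

On the complement of these divisors, use $(\C^*)^r$ to set $z_{i_k}=1$. Then, starting at the roots, solve the equation at $\sigma$ for the child among $\sigma3,\sigma4$ that was not chosen. The remaining $N$ coordinates identify the complement with the subset of $\C^N$ where the chosen children do not vanish.

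These coordinates are Laurent monomials in $z$ which do not depend on $t$. On $O/G$ they form a basis of characters of $\T/G$. So they map $O/G$ onto a product of circles, respecting the invariant spin structures, and they map $T_t$ onto a totally real torus which converges smoothly to this product as $t\to0$. The class $\beta$ has winding number one in one coordinate, say the first, and zero in the others. Conversely, a holomorphic disc in $\C^N$ with these winding numbers has no zeros in the other coordinates, so it is a disc in $Y_t$ of class $\beta$.

For the product of circles, these discs are the discs parallel to the first axis. They are regular and have Maslov index $2$. The evaluation map is a diffeomorphism, and its degree for the invariant spin structure does not depend on the choice of axis \cite{Cho,CO}. By the implicit function theorem this family persists for small $t$. No other discs appear. Indeed, by the maximum principle and Gromov compactness, a sequence of discs with $t\to0$ has a subsequence converging to a stable disc of Maslov index $2$ on the product of circles. Such a stable disc is a single member of the family.
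\end{proof}

\section{A criterion for non-displaceability}\label{sec:floer}

Critical points of the disc potential are known to give non-displaceable tori, both in the monotone case and over the complex Novikov field \cite{CO,BC,FOOO2}. We need non-monotone tori and a field on which the valuation may be $p$-adic, so we include a proof. It uses only the classical transversality, compactness and gluing theorems for Floer strips \cite{FHS,Oh1,Oh2} and their orientations \cite{FOOO,Cho}. The use of a varying local system is as in Cho, Hong and Lau \cite{CHL}.

\begin{prop}\label{prop:floer}
Let $Y=\prod_k\CP^{N_k}$, $N_k\geq2$, carry its complex structure $J_{\rm st}$ and any K\"ahler form $\omega$. Let $T\subset Y$ be a Lagrangian torus with a spin structure. Let $\mathcal D$ be a finite set of effective divisors which miss $T$, including a hyperplane of each factor. Let $\mathcal B\subset H_2(Y,T)$ be a finite set of classes of Maslov index $2$. Assume the following.
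\begin{enumerate}
\item[(a)] Every class meeting all members of $\mathcal D$ non-negatively is a non-negative integer combination of elements of $\mathcal B$.
\item[(b)] The holomorphic discs in the classes of $\mathcal B$ are regular, and their evaluation maps are diffeomorphisms onto $T$, all of the same degree.
\item[(c)] There is a homomorphism $\rho\colon H_2(Y,T)\to\Lambda^*$, where $\Lambda$ is a complete valued field, with $\val\rho=\omega$ and $\sum_{\beta\in\mathcal B}\rho(\beta)\,\partial\beta=0$ in $H_1(T;\Lambda)$.
\end{enumerate}
Then $T$ is non-displaceable.
\end{prop}

\begin{proof}
Let $N=\dim T$. Choose a Weinstein neighborhood $W$ of $T$ whose closure misses the divisors. We use only compatible almost complex structures which equal $J_{\rm st}$ outside $W$. For these, (a) and positivity of intersections show that non-constant discs have Maslov index at least $2$, with equality only for the classes in $\mathcal B$. A non-constant sphere either lies in a divisor, and is then $J_{\rm st}$-holomorphic, or meets a hyperplane of each factor non-negatively. In both cases its Chern number is at least $3$. So every bubble lowers the index by at least $2$.

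\smallskip
{\it Step 1: the complex.} Let $H$ be a $C^2$-small Hamiltonian supported in $W$ which near $T$ is the pull-back of a perfect Morse function. Its chords from $T$ to $T$ are the $2^N$ critical points, which we grade by the Morse index. Choose a path $J_t$, $t\in[0,1]$, close to $J_{\rm st}$ and with $J_0=J_1=J_{\rm st}$, for which all Floer strips are regular. A generic path will do, because the ends of every strip lie in $W$.

A strip $w$ has a class $[w]\in H_2(Y,T)$, and its energy is $\omega([w])+O(\|H\|)$. If its input has degree $j$ and its output has degree $j'$, then its index is $j'-j$ plus the Maslov index of $[w]$. Near the divisors $w$ is holomorphic, so by (a) its class is a sum of elements of $\mathcal B$. Hence only finitely many classes occur in each index, and either $[w]=0$ or its Maslov index is at least $2$.

Let $A=\Lambda\oplus\mathfrak m$ be the local ring with $\mathfrak m=H_1(T;\Lambda)$ and $\mathfrak m^2=0$. Let $\mathcal L$ be the rank one $A$-local system on $T$ with monodromy $1+\gamma$ along a loop $\gamma$. Let $C$ be the sum of the stalks of $\mathcal L$ at the critical points. Define $\delta\colon C\to C$ by the signed count of strips of index one, where $w$ is weighted by $\rho([w])$ times the parallel transport along its lower boundary.

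A moduli space of strips of index two has two kinds of ends. The first are broken strips. The second are constant strips with a disc of Maslov index $2$ attached to one of the two boundary components, and the two components contribute with opposite signs \cite{Oh1,Cho}. By (b) and (c),
$$\delta^2=\pm\sum_{\beta\in\mathcal B}\rho(\beta)\big((1+\partial\beta)-1\big)\,\mathrm{id}=0 .$$

\smallskip
{\it Step 2: $\delta$ vanishes modulo $\mathfrak m$.} Write $\delta=\delta'+\delta''$, where $\delta'$ counts the strips with $[w]=0$. Then $\delta'$ raises the degree by one and $\delta''$ lowers it. The strips counted by $\delta'$ have small energy and stay in $W$. So $(C,\delta')$ is the local Floer complex, which is homotopy equivalent to the Morse complex of $T$ with coefficients in $\mathcal L$ \cite{Fl,Oh2}. For a torus the latter is the Koszul complex
$$\Big(A\otimes{\textstyle\bigwedge}(\eta_1,\ldots,\eta_N),\ \sum_j\epsilon_j\,\eta_j\wedge\,\cdot\,\Big),$$
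where $\epsilon_1,\ldots,\epsilon_N$ is a basis of $\mathfrak m$.

Both complexes are free of rank $2^N$, and modulo $\mathfrak m$ both have cohomology of dimension $2^N$. So both differentials vanish modulo $\mathfrak m$, and the homotopy equivalence is an isomorphism by Nakayama's lemma. After this graded change of basis,
$$\delta=D+\sum_j\epsilon_jB_j ,$$
where $D$ and $B_j$ are $\Lambda$-linear operators on the exterior algebra, and both $D$ and $B_j-\eta_j\wedge\,\cdot\,$ lower the degree. The equation $\delta^2=0$ gives $DB_j=-B_jD$, and $D(1)=0$ for degree reasons. So $D$ kills all the elements $B_{j_1}\cdots B_{j_l}(1)$ with $j_1<\cdots<j_l$. These have leading terms $\eta_{j_1}\wedge\cdots\wedge\eta_{j_l}$, so they form a basis. Hence $D=0$.

\smallskip
{\it Step 3: displacement.} Suppose that a Hamiltonian $H'$ displaces $T$. For $R\geq0$ choose Hamiltonians $H^R_{s,t}$ on the strip $\R\times[0,1]$ as follows. They equal $H$ if $R=0$ or $|s|\geq R+1$. They equal $H'$ if $R\geq1$ and $|s|\leq R$. They interpolate in between, with bounds independent of $R$. For a generic interpolation, the space of pairs $(R,w)$, where $w$ solves Floer's equation for $H^R$ and $J_t$, is a manifold whose dimension is the index of $w$ plus one.

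The energy of $w$ is at most $\omega([w])$ plus a constant independent of $R$. Since $H'$ has no chords from $T$ to $T$, a bound on $\omega([w])$ gives a bound on $R$. In index $-1$ or $0$ no bubbling occurs, because it would leave a solution of index at most $-2$. So for each $E$ there are only finitely many solutions of index $-1$ with $\omega([w])\leq E$. As $\val\rho=\omega$ and $\Lambda$ is complete, the count of these solutions with weights $\rho([w])$ converges to an operator $P$ on $C/\mathfrak mC$.

The ends of the spaces of index $0$ are the constant strips at $R=0$ and the once-broken configurations. Therefore $\mathrm{id}=\pm DP\pm PD$ on $C/\mathfrak mC$. This contradicts $D=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:centered} and \ref{thm:power}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $t>0$ small. By Lemmas \ref{lem:quotient} and \ref{lem:reduction}, $\M$ is a reduction of the required product $Y_t$, and the lift of $L_u$ is $T_t$. We apply Proposition \ref{prop:floer} with $\mathcal D=\{D_\sigma\}$ and with $\mathcal B$ the set of basic classes. The divisors of the leaves are hyperplanes. Condition (a) follows from \eqref{eq:area}, and (b) is Lemma \ref{lem:discs}. Condition (c) follows from \eqref{eq:area} and Lemma \ref{lem:critical}, since $\partial\kappa_k=0$.
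\end{proof}

\subsection{Proof of Theorem \ref{thm:centered}}
Let $\tau_1<\cdots<\tau_r$ be the levels of $u_0$. Let $\Lambda$ be the Novikov field over $\Q$ in a variable $q$, and put $\theta_k=q^{\tau_k}$. Then $\nu(e)=\min\{\tau_k\mid e_k\neq0\}$. Any splitting $e=a+b$ has $\nu(a),\nu(b)\geq\nu(e)$, so the pair is admissible.

As in \cite{MP}, we use the presentation consisting of the functions
$$\ell_{k,i}=\ell_i+\tau_k-\ell_i(u_0),\qquad k=1,\ldots,r,\quad i\in I_{\tau_k}.$$
Each facet function occurs once, and the other members are ghosts. Let $(a^k_i)$ be the positive relation given by Lemma \ref{lem:central} for the level $\tau_k$, and give $\ell_{k,i}$ the weight $a_i^k\be_k$. Then \eqref{eq:weights} holds at $u_0$, so Proposition \ref{prop:main} applies.

Every weight in the forest is a multiple of a single $\be_k$. Hence $V_t$, $\psi_t$, $Y_t$ and $T_t$ are products over $k$, and Moser's theorem can be applied in each factor separately. By \eqref{eq:rho} and \eqref{eq:area}, all basic classes of the $k$-th factor have area $\tau_k$. They have Maslov index $2$ and generate the relative homology of that factor. So each factor of $T_t$ is monotone, and the reduction is centered. \qed

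\begin{example}\label{ex:blowup}
The monotone one-point blow-up of $\CP^2$ has the normals $(1,0)$, $(0,1)$, $(1,1)$, $(-1,-1)$, and the positive relation $(1,1,1,2)$. The root of weight $2$ has four leaves, and there are three spare roots. So this manifold is a centered reduction of $\CP^9$.
\end{example}

\subsection{Proof of Theorem \ref{thm:power}}
Let $\tau$ be the smallest level of $u$. Choose $s\in c\,\Q$ with $0<s<\tau$, such that any two levels which are congruent modulo $c\,\Q$ differ by an integer multiple of $s$. There are then numbers
$$\tau=\tau_1<\tau_2<\cdots<\tau_r<\tau+s$$
such that each level has the form $\tau_k+js$ with an integer $j\geq0$. For each level $\lambda$ fix a relation $a^\lambda$ as in Definition \ref{def:balanced}. Choose a prime $p$ which divides no non-zero $a^\lambda_i$.

{\it The field.} Let $\Lambda$ be the completion of the rational function field $\Q(\xi_1,\ldots,\xi_r)$ for the Gauss valuation
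$$\val\Big(\sum_{I} c_I\xi^I\Big)=\min_I\Big(s\cdot\mathrm{ord}_p(c_I)+\sum_kI_k\tau_k\Big).$$
Put $\theta_1=\xi_1$, and $\theta_k=\xi_1+\xi_k$ for $k\geq2$. Then $\nu(\be_k)=\tau$ for all $k$, and the $\theta_k$ and the $\xi_k$ are bases of the same lattice. So if $p^j$ is the largest power of $p$ dividing a weight $e$, then
\begin{equation}\label{eq:nu}
\tau+js\leq\nu(e)<\tau+(j+1)s .
\end{equation}

To check admissibility, let $|e|\geq2$ and write $e=p^je'$ with this $j$. If $|e'|\geq2$, split $e'$ in any way and multiply by $p^j$. By \eqref{eq:nu} and $s<\tau$, both summands satisfy
$$2\nu\geq2\tau+2js>\tau+(j+1)s>\nu(e).$$
If $e'=\be_k$, then $j\geq1$ and $\nu(e)=\tau+js$. Split $e$ into $p^{j-1}\be_k$ and $(p-1)p^{j-1}\be_k$. Both summands satisfy $2\nu=2\tau+2(j-1)s>\tau+js$.

{\it The weights.} For a level $\lambda=\tau_k+js$ put $g_\lambda=p^j\xi_k$, so that $\val g_\lambda=\lambda$. Since $\Delta$ is compact, there is a relation $\sum_ib_iv_i=0$ in which all $b_i$, including those of the ghosts, are positive integers. For a large integer $J$ define
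$$y_i=\sum_\lambda a_i^\lambda\,g_\lambda+p^Jb_i\,(\theta_1+\cdots+\theta_r).$$
The coordinates of $y_i$ in the basis $\theta_1,\ldots,\theta_r$ are positive integers, so $y_i=[m_i]$ for a weight $m_i$. We have $\sum_iy_iv_i=0$, and the $\theta_k$ are linearly independent over $\Q$. This gives the first condition in \eqref{eq:weights}.

In the sum defining $y_i$, the terms with $\lambda<\ell_i(u)$ vanish. The term with $\lambda=\ell_i(u)$ has valuation exactly $\ell_i(u)$, by the choice of $p$. All other terms have larger valuation. This gives the second condition in \eqref{eq:weights}.

Now apply Proposition \ref{prop:main} with all $N_k$ equal. Since all $\nu(\be_k)$ equal $\tau$, the factors carry the same form. \qed

\begin{proof}[Proof of Corollary \ref{cor:single}]
If $\Delta$ has rational vertices, then the levels of $u_0$ are rational, and $u_0$ is balanced by Lemma \ref{lem:central}. In both cases Theorem \ref{thm:power} applies with $c=r=1$.
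\end{proof}

\begin{example}
Consider $S^2\times S^2$ with areas $2\tau$ and $2(\tau+s)$, where $0<s<\tau$. Take $r=1$, $\val2=s$, $\val\theta_1=\tau$, and the weights $(1,1,2,2)$. With three spare roots there are $13$ leaves. So this non-monotone manifold is a reduction of $\CP^{12}$ in which the product of the equators lifts to a non-displaceable torus. The basic classes have areas $\tau$, $\tau+s$ and $\tau-s$.
\end{example}

\begin{remark}\label{rem:limit}
Elements of $\Lambda$ whose valuations are distinct modulo $\val(\Q^*)$ are linearly independent over $\Q$, and the group $\val(\Q^*)$ is cyclic. So \eqref{eq:weights} forces the levels of $u$ into at most $r$ classes modulo $c\,\Q$, for some $c>0$. Thus no other choice of data in Proposition \ref{prop:main} gives fewer factors than Theorem \ref{thm:power}. This limits the method only. It does not show that fewer factors are impossible.
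\end{remark}

\section{Standard reductions}\label{sec:standard}

\subsection{Proof of Theorem \ref{thm:weighted}}
We choose the circle that defines the weighted projective space to be nearly dense in the identity component of $K_\Delta$. The simplex is then so thin in the directions transverse to $\Delta$ that it has many ghosts.

Since $\Delta$ is simple and compact, there is $\varepsilon>0$ such that for each $x\in\Delta$ the vectors $v_i$ with $\ell_i(x)\leq\varepsilon$ are linearly independent. Hence all levels of all balanced points exceed $\varepsilon$.

Let $R\subset\Z^d$ be the lattice of relations among the $v_i$, and let $k=d-n$ be its rank. Choose a basis $b_1,\ldots,b_k$ of $R$ in which $b_k$ has positive entries. For a large integer $q$ put
$$w_j=b_{j+1}+q\,b_{j+2}+\cdots+q^{k-1-j}b_k\quad(0\leq j\leq k-1),\qquad m=w_0 .$$
The $w_j$ form a basis of $R$. The vector $m$ is primitive and has positive entries, and
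\begin{equation}\label{eq:thin}
w_j-q^{-j}m=O(1/q).
\end{equation}
Write $\ell(x)=(\ell_1(x),\ldots,\ell_d(x))$. Let $\CP(m)$ be the reduction of $\C^d$ by the circle with weights $m$, at the level which contains $Z_\Delta$. Its labeled polytope is
$$\Sigma=\{y\in\R^d_{\geq0}\mid\langle m,y-\ell(0)\rangle=0\}.$$
The facet functions are the $y_i$, and their normals are the images of the basis vectors in $\Z^d/\Z m$. The circle lies in $K_\Delta$. So $\M$ is a standard reduction of $\CP(m)$, and the lift of $L_u$ is the fiber over $\ell(u)$.

Since $q^{1-k}m\to b_k$, the simplices $\Sigma$ stay bounded as $q\to\infty$. By \eqref{eq:thin}, for large $q$ the functions
$$\varepsilon\pm\langle w_j,y-\ell(0)\rangle,\qquad j=1,\ldots,k-1,$$
are positive on $\Sigma$. Add them to the facet functions as ghosts. They equal $\varepsilon$ on $\ell(\Delta)$, because $w_j\in R$.

Let $u$ be balanced. We claim that $\ell(u)$ is balanced for this presentation of $\Sigma$. At the level $\varepsilon$, which occurs if $k\geq2$, the normals $\pm w_j$ sum to zero. At a level $\lambda$ of $u$, the relation $a^\lambda\in R$ is congruent modulo $m$ to an integer combination of $w_1,\ldots,w_{k-1}$. Subtracting this combination gives a relation in $\Z^d/\Z m$ with the required support, since $\varepsilon<\lambda$. This proves the claim. By Theorem \ref{thm:power} and Lemma \ref{lem:lift}, applied to the orbifold $\CP(m)$, the fiber over $\ell(u)$ is non-displaceable. \qed

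\subsection{Proof of Proposition \ref{prop:sharp}}
(i) Translate $\Delta$ so that all $\lambda_i$ equal one number $\lambda_0$. Suppose that the product of the Clifford tori is the lift of $L_u$. The facet functions of the $k$-th factor restrict to affine functions $f_{kj}$ on $\Delta$. They all take the same value $\tau_k$ at $u$, and their integral linear parts $w_{kj}$ satisfy $\sum_jw_{kj}=0$. Because the level is regular, the functions vanishing at a point of $\Delta$ have independent linear parts. Hence the $f_{kj}$ form a presentation of $\Delta$.

Let $\lambda$ be the smallest value of a facet function at $u$. A non-constant ghost $f$ attains its minimum at a vertex. As $\Delta$ is smooth, $f-\min_\Delta f$ is a non-zero combination of the facet functions at that vertex with non-negative integer coefficients. So $f(u)>\lambda$. Therefore the non-zero $w_{kj}$ in the factors with $\tau_k=\lambda$ are exactly the $v_i$ with $\ell_i(u)=\lambda$, and these $v_i$ sum to zero.

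The sum of the corresponding $\ell_i$ is then constant, which gives $\lambda=\lambda_0$. So $\langle u,v_i\rangle\geq0$ for all $i$, and $u=0$. Thus every facet has level $\lambda$, and $\sum_iv_i=0$. The normals in Example \ref{ex:blowup} sum to $(1,1)$.

(ii) Suppose that the lift of the central fiber is a product of $r'$ monotone tori. The areas of discs with boundary on it span a $\Q$-vector space of dimension at most $r'$. The principal bundle $Z\to\M$ is trivial over a disc, so each disc with boundary on the central fiber lifts to a disc of the same area. Applying this to a hemisphere in each of the $r$ spheres gives $r'\geq r$. \qed

\end{document}
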